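\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eproof}{\hspace*{\fill}$\square$\medskip}
\newenvironment{proof}{\noindent{\bf Proof.\,}}{\eproof}

\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\quo}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\ts}{\tilde s^{\tilde\alpha}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\rem}{rem}

\begin{document}

\title{First hitting by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Manzo--Scoppola representation formula for the hitting time of a target set by a Markov chain, reversible or not, including the existence of the minimal strong times that enter it.
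\end{abstract}

\section{Introduction}

This note is motivated by an exact formula of Manzo and Scoppola \cite{MS16} for the law of the first time $\tau_G$ at which a Markov chain enters a set $G$. The aim is to prove it with as little apparatus as possible.

That a rare set is hit at an almost exponential time is a classical theme, developed by Keilson \cite{Kei79}, Aldous \cite{A} and Aldous and Brown \cite{AB}. The same law governs the decay of metastable states, see \cite{OV,FMNS}. In both contexts the model case is a chain started from the \emph{quasi-stationary measure} $\mu^*$ \cite{DS}, for which $\P(\tau_G>t)=\lambda^t$ exactly.

Starting from another measure $\alpha$, one would like to wait until the chain has law $\mu^*$ and restart the clock there. For the stationary measure this is what the \emph{strong stationary times} of Aldous and Diaconis \cite{AD} achieve, and Diaconis and Miclo \cite{DM09} built a quasi-stationary analogue for birth and death chains. For general chains, Manzo and Scoppola introduced \emph{conditionally strong quasi-stationary times} (CSQST). They proved that a minimal one, $\tau_*$, exists and satisfies
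\begin{equation}\label{intro}
\P(\tau_G>t)=\lambda^{t+\delta_\alpha}\big(1-\ts(t)\big)+\P(\tau_*\wedge\tau_G>t).
\end{equation}
Here $\delta_\alpha$ is a time shift and $\ts(t)=\sup_y\ts(t,y)$ is the separation from equilibrium of a Doob transform of the chain.

We know of two proofs, in \cite{MS16} and in its sequel \cite{MS19}. Both first write down the law that $\tau_*$ ought to have, and then realize it by stopping at time $t$ in state $y$ with probability
\begin{equation}\label{J}
\frac{\ts(t-1)-\ts(t)}{\ts(t-1)-\ts(t,y)} .
\end{equation}
One needs the monotonicity of the separation to know that these numbers are probabilities, and an induction on $t$ to know that they produce the announced law. In \cite{MS16} this is done for strong times with respect to evolving measures and then adapted. In \cite{MS19} it is done on an auxiliary process with two layers.

The proof below differs in two respects.
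\begin{enumerate}
\item No law is prescribed, so none has to be verified. At each step we stop the largest multiple of $\mu^*$ contained in the mass that is still running. All we need to know about this rule is that the remainder contains no positive multiple of $\mu^*$. The rates \eqref{J}, the monotonicity, the inductive check and the auxiliary process are not used.
\item The statements are read off a single decomposition. For any CSQST, outside $G$,
\[
\text{law at time }t\;=\;\text{a multiple of }\mu^*\;+\;\text{mass not yet stopped}.
\]
Dividing by $\mu^*$ and taking the infimum gives both the bound on all CSQSTs and the optimality of the rule. Taking total masses gives \eqref{intro}. The Doob transform serves only to write the answer in the notation of \cite{MS16}.
\end{enumerate}

The idea has a clear precedent. For a stationary target, this recursive rule and this way of seeing its optimality are in Aldous and Fill \cite[Chapter 9]{AF}. In that case our argument is essentially theirs and does not improve on it. The recursion is also recorded in \cite[Section 2.1]{MS16}, as a property of the explicit solution. What is added here is that the argument applies directly to the absorbed chain, since it needs the dynamics to preserve only the multiples of $\mu^*$, and not $\mu^*$ itself. Our optimality criterion is a form of the halting state criterion, see \cite[Chapter 6]{LP}. The remainders left by an optimal strong stationary time are studied in \cite{FMQS}. Restarting the chain at a CSQST, as in \eqref{restart} below, is common to our proof and to \cite{MS16,MS19}.

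\bigskip
{\bf Outline of the paper.} Subsections \ref{setting} and \ref{local} fix the notation, and Subsection \ref{results} states the three theorems of \cite{MS16}. Section \ref{s2} gives the stopping rule and applies it to evolving measures. Section \ref{s3} treats CSQSTs and Section \ref{s4} the representation formula; from Section \ref{s2} they use only Lemma \ref{rule}. Section \ref{s5} collects some by-products.

\subsection{Setting and definitions}\label{setting}

\begin{itemize}
\item {\bf Process:} $(X_t)_{t\ge0}$ is a discrete time Markov chain on a countable set $\cX$, with transition matrix $P$ and initial distribution $\alpha$. Its law at time $t$ is $\mu^\alpha_t=\alpha P^t$. The states of $G\subset\cX$ are absorbing, $\tau_G:=\inf\{t\ge0: X_t\in G\}$, and $[P]_A$ is the restriction of $P$ to $A:=\cX\setminus G$. Thus $\{\tau_G>t\}=\{X_t\in A\}$. The event $\{X_{\tau_G}=y\}$ is understood to include $\tau_G<\infty$.

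\item {\bf Randomized stopping times:} these are the stopping times $\tau$, possibly infinite, of a filtration with respect to which $X$ is a Markov chain with matrix $P$. Given $\tau$, the mass not yet stopped after time $t$ is
\[
r_t(y):=\P(X_t=y,\ \tau>t).
\]

\item {\bf Quasi-stationary measure:} $\mu^*$ is a probability measure, positive on $A$ and zero on $G$, such that $\mu^*[P]_A=\lambda\mu^*$ with $0<\lambda<1$.

\item {\bf First hitting distribution:} $\omega$ is the probability measure on $G$ defined by $\mu^*P=\lambda\mu^*+(1-\lambda)\omega$. Since $\omega P=\omega$,
\begin{equation}\label{squeeze}
\mu^*P^n=\lambda^n\mu^*+(1-\lambda^n)\omega,\qquad n\ge0 .
\end{equation}

\item {\bf Evolving measures:} these are the sequences $(\mu_t)_{t\ge0}$ of probability measures with $\mu_{t+1}=\mu_tP$.

\item {\bf Quotient and separation:} the \emph{quotient} of a finite measure $\eta\ge0$ by a probability measure $\pi$ is the largest real $c\ge0$ with $c\pi\le\eta$, that is,
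\[
\quo{\eta}{\pi}:=\inf_{y:\,\pi(y)>0}\frac{\eta(y)}{\pi(y)} .
\]
The usual separation is $\sep(\eta,\pi)=1-\quo{\eta}{\pi}$. Adding $c\pi$ to $\eta$ adds $c$ to every ratio, so
\begin{equation}\label{add}
\quo{c\pi+\eta}{\pi}=c+\quo{\eta}{\pi},\qquad c\ge0 .
\end{equation}
\end{itemize}

\subsection{The local chain and the leading term}\label{local}

The results of \cite{MS16} are phrased in terms of a positive function $\gamma$ on $A$ with $[P]_A\gamma=\lambda\gamma$ and $\sum_x\mu^*(x)\gamma(x)=1$. For $\alpha$ supported on $A$, the \emph{time shift} is defined by $\lambda^{\delta_\alpha}=\sum_x\alpha(x)\gamma(x)$. If $A$ is finite, $[P]_A$ is primitive and $G$ can be reached from $A$, the Perron--Frobenius theorem provides $\lambda$, $\mu^*$ and $\gamma$. If $A$ is infinite, the statements of \cite{MS16} presuppose that these objects exist and that $\delta_\alpha$ is finite, and we assume the same.

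The \emph{local chain} on $A$ has transition matrix, initial distribution and invariant measure
\[
\widetilde P(x,y)=\frac{P(x,y)\gamma(y)}{\lambda\gamma(x)},\qquad
\tilde\alpha(x)=\lambda^{-\delta_\alpha}\alpha(x)\gamma(x),\qquad
\nu(y)=\mu^*(y)\gamma(y).
\]
Its separation is $\ts(t):=\sup_{y\in A}\ts(t,y)$, where $\ts(t,y):=1-\tilde\alpha\widetilde P^t(y)/\nu(y)$. We set $\ts(-1):=1$. All the factors $\gamma$ cancel in the last ratio, which equals $\mu^\alpha_t(y)/\big(\lambda^{t+\delta_\alpha}\mu^*(y)\big)$. The leading term in \eqref{intro} is therefore a quotient:
\begin{equation}\label{dict}
\lambda^{t+\delta_\alpha}\big(1-\ts(t)\big)=\quo{\mu^\alpha_t}{\mu^*},\qquad t\ge0 .
\end{equation}
Nothing else about the local chain will be used.

\subsection{Main results}\label{results}

The three theorems below are Theorems 1.4, 1.8 and 1.9 of \cite{MS16}. The first does not involve $G$ or $\mu^*$.

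\begin{definition}
A randomized stopping time $\tau$ is a \emph{strong time} w.r.t.\ the evolving measure $(\mu_t)$ if $\P(X_t=y,\ \tau=t)=\mu_t(y)\P(\tau=t)$ for all $y\in\cX$ and $t\ge0$.
\end{definition}

\begin{theorem}\label{T0}
Let $\alpha$ be an initial distribution and $(\mu_t)$ an evolving measure. Every strong time $\tau$ w.r.t.\ $(\mu_t)$ satisfies
\[
\P(\tau>t)\ge\sep(\mu^\alpha_t,\mu_t),\qquad t\ge0,
\]
and one of them achieves equality for all $t$.
\end{theorem}

\begin{definition}
A randomized stopping time $\tau_*$ is a \emph{CSQST} if
\begin{equation}\label{csqst}
\P(X_t=y,\ \tau_*=t)=\mu^*(y)\,\P(\tau_*=t<\tau_G),\qquad y\in A,\ t\ge0 .
\end{equation}
\end{definition}

\begin{theorem}\label{T1}
Let $\alpha$ be an initial distribution on $A$. Every CSQST satisfies
\begin{equation}\label{bound}
\sum_{u\le t}\lambda^{-u}\,\P(\tau_*=u<\tau_G)\le\lambda^{\delta_\alpha}\big(1-\ts(t)\big),\qquad t\ge0 .
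\end{equation}
There exists a \emph{minimal} CSQST, that is, one achieving equality for all $t$, and it can be chosen with $\P(\tau_*=\tau_G<\infty)=0$. For every minimal CSQST,
\begin{equation}\label{law}
\P(\tau_*=t<\tau_G)=\lambda^{t+\delta_\alpha}\big(\ts(t-1)-\ts(t)\big).
\end{equation}
\end{theorem}

The main result is the representation formula. Write $\tau_{*,G}:=\tau_*\wedge\tau_G$.

\begin{theorem}\label{T2}
Let $\alpha$ be an initial distribution on $A$ and $\tau_*$ any minimal CSQST. For all $t\ge0$,
\begin{equation}\label{rep}
\P(\tau_G>t)=\lambda^{t+\delta_\alpha}\big(1-\ts(t)\big)+\P(\tau_{*,G}>t),
\end{equation}
and for all $y\in G$,
\begin{equation}\label{exit}
\P(X_{\tau_G}=y)=\P(\tau_G\le\tau_*,\ X_{\tau_G}=y)+\omega(y)\,\P(\tau_*<\tau_G).
\end{equation}
\end{theorem}

As in \cite{MS19}, the restriction $t+\delta_\alpha\ge0$ of \cite{MS16} is not needed.

\begin{remark}\rm
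In \cite{MS16}, formula \eqref{exit} is written with $\tau_G<\tau_*$. The two versions agree when $\P(\tau_*=\tau_G<\infty)=0$, which holds for the time constructed there and for ours. For an arbitrary minimal CSQST the weak inequality is necessary. Indeed, $\tau_*\wedge\tau_G$ is again a minimal CSQST, and for it the strict version, summed over $y$, would give $\P(\tau_G<\infty)=\P(\tau_*<\tau_G)$. If $|A|\ge2$ and the chain starts at a point from which it can jump to $G$, the left side is $1$. The right side is at most $\P(\tau_G>1)<1$, because \eqref{csqst} forces $\tau_*\ge1$.
\end{remark}

\section{Strong times with arbitrary targets}\label{s2}

In this section we construct the only stopping time of the paper. The construction is rejection sampling, repeated at each step as in \cite[Chapter 9]{AF}. It requires no relation between the targets and the dynamics.

\subsection{The stopping rule}

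\begin{lemma}\label{rule}
For any probability measures $\pi_0,\pi_1,\dots$ on $\cX$ there is a randomized stopping time $\tau$ such that, for every $t$, the measure $\P(X_t=\cdot\,,\ \tau=t)$ is a multiple of $\pi_t$ and $\quo{r_t}{\pi_t}=0$.
\end{lemma}

\begin{proof}
Let $U_0,U_1,\dots$ be uniform on $[0,1]$, independent of each other and of $X$. Once the rule is defined before time $t$, the measure $\theta_t:=\P(X_t=\cdot\,,\ \tau\ge t)$ and its quotient $q_t:=\quo{\theta_t}{\pi_t}$ are determined, starting with $\theta_0=\alpha$. If we have not stopped earlier, we stop at time $t$ when
\[
U_t\,\theta_t(X_t)<q_t\,\pi_t(X_t).
\]
Since $q_t\pi_t\le\theta_t$, this gives $\P(X_t=\cdot\,,\ \tau=t)=q_t\pi_t$. Hence $\theta_t=q_t\pi_t+r_t$, and \eqref{add} yields $\quo{r_t}{\pi_t}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T0}}

For a strong time $\tau$, the Markov property gives
\[
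\mu^\alpha_t=\sum_{u\le t}\P(\tau=u)\,\mu_uP^{t-u}+r_t=\P(\tau\le t)\,\mu_t+r_t .
\]
By \eqref{add}, $\P(\tau>t)=\sep(\mu^\alpha_t,\mu_t)+\quo{r_t}{\mu_t}$. The last term is nonnegative. Lemma \ref{rule} with $\pi_t=\mu_t$ provides a strong time for which it vanishes for all $t$.
\eproof

\section{Minimal conditionally strong quasi-stationary times}\label{s3}

We now prove Theorem \ref{T1}. Let $\tau_*$ be any CSQST and put $p_u:=\P(\tau_*=u<\tau_G)$. By \eqref{csqst}, the Markov property at time $u$ and \eqref{squeeze},
\begin{equation}\label{restart}
\P(\tau_*=u<\tau_G,\ X_t=\cdot\,)=p_u\,\mu^*P^{t-u}
=p_u\big[\lambda^{t-u}\mu^*+(1-\lambda^{t-u})\omega\big],\qquad u\le t .
\end{equation}
If $X_t\in A$, the condition $u<\tau_G$ is automatic. Summing over $u\le t$ we thus obtain
\begin{equation}\label{dec}
\mu^\alpha_t=c_t\,\mu^*+r_t\quad\text{on }A,\qquad\text{where}\quad c_t:=\sum_{u\le t}\lambda^{t-u}p_u .
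\end{equation}
Take quotients by $\mu^*$. By \eqref{dict} and \eqref{add},
\begin{equation}\label{key}
\lambda^{t+\delta_\alpha}\big(1-\ts(t)\big)=c_t+\quo{r_t}{\mu^*} .
\end{equation}
This proves \eqref{bound}, with equality exactly when $\quo{r_t}{\mu^*}=0$.

Now take the time given by Lemma \ref{rule} with $\pi_t=\mu^*$ for all $t$. The mass it stops at time $t$ is a multiple of $\mu^*$, and summing over $A$ identifies the coefficient as $\P(\tau=t<\tau_G)$. So it is a CSQST, and almost surely it does not stop in $G$. It is minimal by \eqref{key}. Finally, \eqref{law} is the difference of the equalities in \eqref{bound} at times $t$ and $t-1$.
\eproof

\section{The representation formula for $\tau_G$}\label{s4}

We prove Theorem \ref{T2}. Summing \eqref{dec} over $A$ gives
\begin{equation}\label{mass}
\P(\tau_G>t)=c_t+\P(\tau_{*,G}>t).
\end{equation}
Minimality means that $c_t=\lambda^{t+\delta_\alpha}(1-\ts(t))$, so this is \eqref{rep}.

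For $y\in G$ the events $\{X_t=y\}$ increase to $\{X_{\tau_G}=y\}$. Letting $t\to\infty$ in \eqref{restart} and then summing over $u$, we get
\[
\P(\tau_*<\tau_G,\ X_{\tau_G}=y)=\omega(y)\,\P(\tau_*<\tau_G),
\]
which is \eqref{exit}.
\eproof

\section{Concluding remarks}\label{s5}

The right eigenvector $\gamma$ entered only through \eqref{dict}, and primitivity only as a way of obtaining eigenvectors. With the leading term written as $\quo{\mu^\alpha_t}{\mu^*}$, Theorems \ref{T1} and \ref{T2} therefore hold for every quasi-stationary measure as in Subsection \ref{setting} and every $\alpha$ on $A$, whether or not a local chain exists.

The proof also covers CSQSTs that are not minimal. Formula \eqref{exit} holds unchanged, and \eqref{key} and \eqref{mass} give
\[
\P(\tau_G>t)=\lambda^{t+\delta_\alpha}\big(1-\ts(t)\big)+\P(\tau_{*,G}>t)-\quo{r_t}{\mu^*} .
\]
So \eqref{rep} characterizes minimality. For finite $A$, a CSQST is minimal if and only if for each $t$ there is a state $y\in A$ with $\P(X_t=y,\ \tau_*>t)=0$. The monotonicity of $\ts$, an input of the earlier proofs, is here a consequence of \eqref{law}.

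Division with remainder also explains the submultiplicativity of the error term, which is obtained in \cite{MS19} from the two-layer process. For a finite measure $\eta\ge0$ on $A$ let $\rem(\eta):=\eta-\quo{\eta}{\mu^*}\mu^*$. This map is positively homogeneous, and by \eqref{add} it is unchanged when a multiple of $\mu^*$ is added to $\eta$. Indicate the initial distribution by a superscript. For a minimal CSQST, \eqref{dec} says that $\P(\tau^\alpha_{*,G}>t)$ is the total mass of $\rem(\alpha[P]_A^t)$. Write $\rem(\alpha[P]_A^u)=a\beta$, with $a=\P(\tau^\alpha_{*,G}>u)$ and $\beta$ a probability measure on $A$. Since $[P]_A$ preserves the multiples of $\mu^*$,
\[
\rem\big(\alpha[P]_A^{u+v}\big)=a\,\rem\big(\beta[P]_A^{v}\big).
\]
Taking total masses gives $\P(\tau^\alpha_{*,G}>u+v)=\P(\tau^\alpha_{*,G}>u)\,\P(\tau^\beta_{*,G}>v)$. Hence $\sup_\alpha\P(\tau^\alpha_{*,G}>t)$ is submultiplicative in $t$.

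Like the earlier constructions, the rule of Lemma \ref{rule} depends on $\mu^*$ and on the laws of the chain. Estimating $\tau_{*,G}$ in a given metastable model remains a separate problem.

\end{document}
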